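# Exact boundary of the 1/3 solid and continuous onset of defects for hard-core bosons on a triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition from the 1/3 solid to the supersolid of hard-core bosons on a triangular lattice is usually located by assuming that single defects drive it. We prove that the single-defect energy gives the exact boundary of the solid for small hopping of either sign. Bound states and domain walls are excluded to all orders, and the boundary is a convergent power series, whose published third-order terms we correct. Above the boundary the density rises continuously with a logarithmic correction, while every ground state keeps long-range solid order.

## I. Introduction

A lattice solid can become a supersolid if added particles move through it without destroying its order. The standard example is the hard-core boson model on the triangular lattice,

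$$H_0=tK+V\sum_{\langle ij\rangle}n_in_j-\mu N,\qquad K=-\sum_{\langle ij\rangle}(b_i^\dagger b_j+b_j^\dagger b_i),\tag{1}$$

where $N=\sum_i n_i$. Numerical work finds a supersolid between the solids at fillings 1/3 and 2/3, both for $t>0$ [1] and for $t<0$ [2]. The latter case is the easy-axis XXZ antiferromagnet.

Zhang, Dillenschneider, Yu and Eggert [3] conjectured that the 1/3 solid ends when the energy of one additional boson, a defect, changes sign. They expanded this energy to third order. For $t<0$ it had been expanded to fourth order by Honecker [4], and the same picture underlies recent work on easy-axis magnets [5].

Such series do not show that a single defect is the first instability. In other doped boson solids, domain walls come first and make the density jump [6]. The question is delicate here because the classical model has extensive ground-state entropy at $\mu=3V$, only $O(t)$ away from the transition. Rigorous contour methods apply well inside the solid [7]. The closest rigorous treatment of a transition line that we know is Ref. [8], which locates a Mott boundary to first order in $t$ in a model without this degeneracy.

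Our goal is to settle the question at strong coupling. We use an $L\times L$ torus, with $L$ a multiple of 3 and large depending on $t$ and $\mu$. The letters $c,C$ denote positive numerical constants. Let $E(N)$ be the lowest energy at $\mu=0$, and put $Q=N-L^2/3$. For all sufficiently small $|t|/V>0$ we prove the following.

**(i)** There are functions $\mu_\pm(t)$, analytic at $t=0$, such that $\mu_c=\mu_{\operatorname{sgn}t}$ satisfies

$$E(L^2/3+Q)-E(L^2/3)\ge\mu_cQ\quad\text{for all }Q,\tag{2}$$

with equality for $Q=1$, up to errors $O(e^{-cL})$. For $\mu_c-V\le\mu<\mu_c$, every ground state has density $\rho=1/3$.

**(ii)** For $0<\delta=\mu-\mu_c<c|t|$, every ground state obeys

$$c\,\frac{\delta}{|t|}\ln\frac{|t|}{\delta}\le\rho-\frac13\le C\,\frac{\delta}{|t|}\ln\frac{|t|}{\delta}.\tag{3}$$

**(iii)** For $|\delta|\le ct^6/V^5$, every ground state has a Bragg peak at $\mathbf q=(4\pi/3,0)$:

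$$S(\mathbf q)=\Big\langle\Big|L^{-2}\sum_xn_xe^{i\mathbf q\cdot x}\Big|^2\Big\rangle\ge\frac19-C\frac{|t|}{V}.\tag{4}$$

## II. Effective model

Set $V=1$ and $s=\operatorname{sgn}t$. Let $k_\tau$ be the number of bosons on a triangle $\tau$, and call $\tau$ *uniform* if $k_\tau$ is 0 or 3. A *pair* is a bond with both ends occupied. The number of pairs is

$$P=D+3Q,\qquad D=\tfrac14\sum_\tau(k_\tau-1)(k_\tau-2),\qquad Q=\tfrac16\sum_\tau(k_\tau-1).\tag{5}$$

Thus $2D$ counts uniform triangles, and $H_0=tK+D+(3-\mu)Q$ up to a constant.

The three *solids* $\alpha$ each fill one sublattice. If $k_\tau=1$ on an edge-connected set of triangles, the configuration there is a solid. We call a configuration *simple* on a region if it agrees there with a solid plus at most one defect. That solid is unique once the region contains a hexagon, meaning a site and its six neighbors.

### A. Counting resonant hops

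A hop $i\to j$ is *resonant* if the eight sites surrounding the bond are alternately full and empty. Every other hop has a uniform triangle at $i$ or $j$ before or after it. We use these labels:

```
              u     u'
     v     p     a     p'
        q     i     j     q'
     v*    p*    a*    p'*
```

In a *type I* hop, $a,q,a^*,q'$ are occupied, and we put one charge on each of the pairs $ia$ and $ia^*$. In a *type II* hop, $p,p^*,p',p'^*$ are occupied, and we charge $ip$ and $ip^*$. Alternation gives the following rule.

(∗) If $xy$ is a pair and $x$ has a type I hop to a common neighbor $z$ of $x$ and $y$, then the other common neighbor of $y$ and $z$ is empty.

The boson $x$ charges $xy$ twice only if it has type I hops to both common neighbors. By (∗), both neighbors of $y$ at 120° from $x$ are then empty, so $y$ cannot charge $xy$. Hence no pair has more than two charges. The number $f$ of available resonant hops therefore satisfies

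$$f\le P.\tag{6}$$

Define a *flaw* as a uniform triangle or a pair with fewer than two charges. The key fact is this:

*If no finite sequence of resonant hops leads from a configuration of the infinite lattice to a flaw, then the configuration is simple.*

To prove it, suppose first that some reachable configuration has a type I hop $i\to j$. Assume that $u$ is occupied, so that $u'$ is empty. After the hop, the only occupied neighbors of $a$ are $j$ and $u$. They are opposite, so $a$ cannot hop. Both charges of $au$ must come from $u$. In particular $u\to p$ is of type I, which requires $v$ to be empty.

Now consider the pair $iq$ before the hop. Rule (∗) forbids $i\to p$, because $u$ is occupied. Since $v$ is empty, $q$ supplies at most one charge, and only if $v^*$ is occupied. But $i\to p^*$ requires $v^*$ to be empty. So $iq$ is a flaw, a contradiction.

Thus $u$ is empty. As $p'$ is empty too, both charges of $ia$ come from $i$, and $i\to p$ is of type I. By reflection so is $i\to p^*$. A boson with one type I hop therefore has all three. This remains true after it moves, because the reverse hop is of type I. It can thus visit an entire honeycomb lattice while all other bosons stay fixed. That honeycomb contains no other boson and the third sublattice is full, so the configuration is simple. Resonant hops preserve simplicity, so the original one is simple too.

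Suppose instead that no reachable configuration has a type I hop. Each pair then gets one type II charge from each end, so every boson has zero or two occupied neighbors. A type II hop would leave $p$ with exactly one. Hence there are no pairs, all $k_\tau$ equal 1, and the configuration is a solid. This completes the proof.

### B. Energy of non-simple regions

Define a positive operator by

$$F=T+(P-f)+D,\qquad\langle\psi|T|\psi\rangle=\sum_{\{\sigma,\sigma'\}}|\psi(\sigma)-s\psi(\sigma')|^2,\tag{7}$$

where $\sigma,\sigma'$ differ by a resonant hop. Here $T$ has the Rokhsar–Kivelson form [9]. Each pair contributes one minus half its number of charges to $P-f$. So $F$ is a sum of positive local terms, and a flaw contributes at least 1/2.

Let $F(A)$ collect the terms located in a set $A$, and let $A^r$ be the $r$-neighborhood of $A$. Let $\chi_{x,r}$ indicate that the configuration is not simple on the Euclidean ball $B(x,r)$. Then

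$$\chi_{x,20}\le CF(B(x,C)).\tag{8}$$

Indeed, every configuration $\sigma_0$ counted on the left has a hop sequence $\sigma_0,\dots,\sigma_n$ ending in a flaw. A sequence depends on finitely many sites, so by compactness finitely many sequences suffice. Each acts injectively. Summing

$$|\psi(\sigma_0)|^2\le(n+1)\Big[|\psi(\sigma_n)|^2+\sum_k|\psi(\sigma_k)-s\psi(\sigma_{k+1})|^2\Big]$$

over $\sigma_0$ gives Eq. (8).

For $r\ge20$, let $g_{x,r}$ indicate that the configuration is simple on $B(x,20)$, with a defect at $x$, but is not simple on $B(x,r)$. We adapt Dyson's radial estimate [10] to show that

$$\sum_{x\in A}g_{x,r}\le Cr^2\ln r\;F(A^{Cr}).\tag{9}$$

Remove the defect and fix the remaining configuration $\xi$. Let $\Delta(y)$ be the distance from $y$ to the set $Z$ of vertices of triangles with $k_\tau(\xi)\ne1$. A contributing site has $19<\Delta(x)\le r+2$.

Where $\Delta\ge5$, $\xi$ is locally a solid. Put $\phi(y)=|\psi(\xi+y)|$ on its empty sites. Extend $\phi$ to occupied sites by averaging over the six neighbors, and then linearly over triangles. This defines $\phi\ge0$ wherever $\Delta\ge10$.

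In each Voronoi cell of $Z$, $\Delta$ is the radial coordinate. Along a ray, Cauchy–Schwarz gives

$$\phi(\Delta_2)^2\le2\phi(\Delta_1)^2+2\ln(r+3)\int_{\Delta_1}^{\Delta_2}|\nabla\phi|^2\,\Delta\,d\Delta$$

for $10\le\Delta_1\le11\le\Delta_2\le r+3$. Average over $\Delta_1$ and integrate over the triangles at contributing sites $x\in A$. This yields

$$\sum_x\phi(x)^2\le Cr^2\ln r\Big[\int_{10\le\Delta\le11}\phi^2+\int_{\Delta\ge10}|\nabla\phi|^2\Big],$$

with both integrals restricted to $A^{r+4}$. After summing over $\xi$, the gradient term is bounded by local terms of $T$. The first integral involves only sites with $8\le\Delta(y)\le13$. For these, $\xi+y$ has $\chi_{y,20}=1$, so Eq. (8) finishes the proof of Eq. (9).

Neighboring sites with $\chi_{y,20}=0$ see the same solid. A non-simple ball thus contains a site with $\chi_{y,20}=1$ or two defects. Therefore

$$\chi_{x,r}\le\sum_{y\in B(x,r)}(\chi_{y,20}+g_{y,2r})\le Cr^3F(B(x,Cr)).\tag{10}$$

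### C. Virtual excitations and the transition line

Appendix A constructs a number-conserving unitary $U$ with $\|Un_xU^\dagger-n_x\|\le C|t|$ and

$$U(tK+D)U^\dagger=D+\sum_XW_X+\gamma(t)N+O(e^{-cL}).\tag{11}$$

We omit exponentially small errors from now on. Here $X$ is an edge-connected set of $|X|<cL$ triangles. The operators $W_X$ are real, symmetric, independent of $L$ and covariant under lattice symmetries. Both $W$ and $\gamma$ are analytic in $t$, and two further properties hold.

* $W_X$ annihilates configurations that are solid on $X$. It maps a solid with one defect to a combination of one-defect states of the same solid.
* $W=tK^\circ+W'$, with $\sum_{X\ni\tau}e^{|X|}\|W'_X\|\le Ct^2$. The norm is the largest absolute row or column sum. In $K^\circ$, each hopping term acts on the ten triangles touching its bond, with the matrix elements between simple and non-simple configurations deleted.

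On one-defect states, $\sum_XW_X$ is a hopping matrix $h(x,y)$ on the honeycomb lattice. With $d$ the honeycomb graph distance, define

$$\epsilon_\pm=\sum_y(\pm1)^{d(x,y)}h(x,y),\qquad\mu_\pm=3+\gamma+\epsilon_\pm.\tag{12}$$

By symmetry $\epsilon_\pm$ is independent of $x$, so it is the eigenvalue of the uniform or staggered state. Up to a constant,

$$UH_0U^\dagger=H_{\rm eff}-\delta Q,\qquad H_{\rm eff}=D+\sum_XW_X-\epsilon_sQ.$$

The resonant part of $tK^\circ$ equals $|t|(T-f)$, and $\epsilon_s=-3|t|+\epsilon'$ with $\epsilon'=O(t^2)$. Equation (5) then gives

$$H_{\rm eff}=(1-2|t|)D+|t|F+tK^\circ_{\rm nonres}+\Big(\sum_XW'_X-\epsilon'Q\Big).\tag{13}$$

We bound the last two terms locally.

A nonresonant element of $K^\circ$ joins two locally non-simple configurations. One of them, say $\sigma'$, has a uniform triangle touching the bond. We use

$$2|t\,\psi(\sigma)\psi(\sigma')|\le\tfrac1{120}|\psi(\sigma')|^2+120t^2|\psi(\sigma)|^2.$$

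Each triangle touches 15 bonds. By Eq. (8), these local bounds sum to at most $D/4+Ct^2F$.

For the last term, let $e_{\alpha x}$ indicate that the hexagon around $x$ shows solid $\alpha$ with a defect at $x$. Let $h'_{X\alpha}$ be the one-defect matrix of $W'_X$. The bracket in Eq. (13) is the sum of all the operators

$$Z_X=W'_X-\sum_{\alpha,x,y}s^{d(x,y)}h'_{X\alpha}(x,y)\,e_{\alpha x},\qquad Z_\tau=\frac{\epsilon'}6\Big(\sum_{\alpha}\sum_{x\in\tau}e_{\alpha x}-k_\tau+1\Big).$$

The diagonal operator $Z_\tau$ vanishes on locally simple configurations. Equation (8) bounds it by $Ct^2$ times nearby terms of $F$.

For $Z_X$, take a ball of radius $C|X|$ around a vertex $x_0$ of $X$. The operator preserves simplicity on this ball. On the non-simple subspace we use $\|Z_X\|\le C|X|\|W'_X\|$ and Eq. (10). On the simple subspace, with the exterior fixed, its signed row sums vanish. Its quadratic form there is

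$$-\tfrac12\sum_{\alpha,x,y}s^{d(x,y)}h'_{X\alpha}(x,y)\,\big|\psi(\alpha+x)-s^{d(x,y)}\psi(\alpha+y)\big|^2 .$$

Telescoping along honeycomb paths bounds this by local terms of $T$. Altogether,

$$\pm Z_X\le C|X|^4\|W'_X\|\,F(B(x_0,C|X|)).$$

In the sum of these bounds, each term of $F$ has weight at most $Ct^2$.

Now add to each local error its bound, which makes it positive, and subtract the bounds from the first two terms of Eq. (13). For small $|t|$ we obtain

$$H_{\rm eff}=\tfrac12D+\tfrac12|t|F+\sum_{x,r}Y_{x,r},\qquad H_{\rm eff}\le2D+2|t|F.\tag{14}$$

Each $Y_{x,r}$ is positive, is supported in $B(x,r)$, and has norm at most $Ce^{-cr}$. It annihilates configurations that are solid on that ball, and the family is translation covariant.

Thus $H_{\rm eff}\ge0$. It annihilates the solids and the one-defect state with eigenvalue $\epsilon_s$, which proves Eq. (2). For $-1\le\delta<0$, the operator $H_{\rm eff}-\delta Q$ is at least $|\delta|$ when $Q>0$. When $Q<0$ it is at least 1/2, because $D\ge-3Q$. This proves (i).

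The first coefficients of the convergent series (12) are derived in Appendix B:

$$\mu_+=3V-3t-\frac{29t^2}{2V}-\frac{75t^3}{4V^2}+O(t^4),\tag{15}$$

$$\mu_-=3V+3t-\frac{5t^2}{2V}-\frac{73t^3}{4V^2}+O(t^4).\tag{16}$$

The cubic coefficients replace the values 77/4 and 71/4 of Ref. [3]. Equation (16) agrees with Eq. (3.7) of Ref. [4], where $J=-2t$ and $J\Delta=V$.

## III. Analytical results near the phase transition

Let $-L^2\omega(\delta)$ be the ground-state energy of $H_{\rm eff}-\delta Q$, and put $y=\delta/|t|>0$.

The bound on $Z_\tau$ used only that $Q$ counts defects in locally simple regions. Defects with a simple ball of radius $r$ are more than $r$ apart. Equations (8) and (9) therefore give

$$Q\le CL^2/r^2+\sum_x(g_{x,r}+C\chi_{x,20})\le CL^2/r^2+Cr^2\ln r\;F.$$

Choose $r^2=c/[y\ln(1/y)]$. Then $\delta Q\le C\delta L^2/r^2+|t|F/2$, and Eq. (14) implies $\omega\le C|t|y^2\ln(1/y)$.

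For the opposite bound, put a set $\xi$ of defects on one solid, with amplitude

$$\psi(\xi)=\prod_{x\in\xi}\sqrt z\,s^{d(x,x_0)}\prod_{\{x,x'\}\subset\xi}\lambda(|x-x'|).$$

Here $x_0$ is a fixed honeycomb site and $z=c/R^2$. We take $\lambda(r)=\ln(r/20)/\ln(R/20)$ for $20\le r\le R$, with $\lambda=0$ below this range and $\lambda=1$ above it.

In the distribution $|\psi|^2$, the conditional probability of a defect at a site is at most $z$. It equals $z/(1+z)$ if no other defect lies within distance $R$. So $\langle Q\rangle\ge czL^2$, and two given sites both hold defects with probability at most $z^2$.

On the support of $\psi$ we have $D=P-f=0$, and all resonant hops move defects. A hop $x\to x'$ in the presence of the other defects $\xi$ contributes to $T$ at most

$$z|\psi(\xi)|^2\Big(\sum_{w\in\xi}\big|\lambda(|x-w|)-\lambda(|x'-w|)\big|\Big)^2.$$

Expanding the square and normalizing gives

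$$\langle T\rangle\le CL^2\Big(\frac{z^2}{\ln R}+\frac{z^3R^2}{\ln^2R}\Big)\le\frac{CL^2z^2}{\ln(1/z)}.$$

The upper bound in Eq. (14), with $z=cy\ln(1/y)$, now gives $\omega\ge c|t|y^2\ln(1/y)$.

Finally, $\omega$ is convex and nonnegative, and $\omega(0)=0$. Every ground state thus satisfies

$$\omega(\delta)/\delta\le\rho-\tfrac13\le\omega(2\delta)/\delta.$$

This proves (ii). The solid ends exactly at $\mu_c$ without a density jump, and the logarithm is that of the dilute two-dimensional Bose gas [10].

## IV. Analysis of the phase transition

A small defect density does not by itself imply solid order, since rare long domain walls could destroy it. A Peierls argument for gapless magnets was recently developed from a classical Peierls condition [11]. In our case the classical cost of a wall is only of the order of its kinetic energy. We use a variational argument instead: locate a wall by a weak measurement, erase it, and compare energies.

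### A. Dirty cells

Let $\varepsilon=c_0t^2$, with $c_0$ small, and let $\ell=\lceil t^{-4}\rceil$. Divide the torus into an $L'\times L'$ array of cells with sides $\ell$ or $\ell+1$. Cells *touch* if they share a side or corner. The *window* $A_\beta$ of a cell $\beta$ is the $3\times3$ block around it. Let $d_\beta$ count the sites of the window that differ from the best-fitting solid.

Sites with $\chi_{x,20}=0$ carry a solid label, and neighboring labels agree. Apply the isoperimetric inequality in a box to the two less frequent labels, and count defects as in Sec. III. This gives

$$d_\beta\le C\Big(\sum_{x\in A_\beta}\chi_{x,20}\Big)^2+\frac{C\ell^2}{r^2}+\sum_{x\in A_\beta}g_{x,r}.$$

Take $r=C/\sqrt\varepsilon$. If $d_\beta\ge\varepsilon\ell^2/2$, then either the first sum exceeds $c\sqrt\varepsilon\,\ell$ or the second exceeds $c\varepsilon\ell^2$. For small $|t|$ we have $r^2\ln r\le\sqrt\varepsilon\,\ell$, so Eqs. (8) and (9) imply

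$$F(A_\beta^{Cr})\ge c\sqrt\varepsilon\,\ell\;\mathbf 1[d_\beta\ge\varepsilon\ell^2/2].\tag{17}$$

The constant is independent of $c_0$.

Let $\theta_\beta$ be zero for $d_\beta\le\varepsilon\ell^2/2$, equal to $\pi/2$ for $d_\beta\ge\varepsilon\ell^2$, and linear in between. Measure a cell with the operators $\sin\theta_\beta$ (outcome *dirty*) and $\cos\theta_\beta$ (outcome *clean*). A clean cell has a unique best-fitting solid. We record that solid too, by splitting $\cos\theta_\beta$ into three operators with disjoint supports. Touching clean cells have the same solid, because their windows overlap.

### B. Locating a wall

Start from $\psi=U\Psi$, where $\Psi$ is any ground state of $H_0$. Measure a given cell $\beta_0$ and explore its cluster of touching dirty cells, one cell at a time.

If the cluster has fewer than $L'/10$ cells, call it $\Gamma$. Otherwise, let $\Gamma$ consist of the row and column through $\beta_0$ and all dirty clusters meeting or touching them, and explore these too. Let $n$ be the number of dirty cells in $\Gamma$, with mean $\bar n$. In both cases $|\Gamma|\le Cn$, at most $1+Cn$ cells are measured, and all outside cells touching $\Gamma$ are clean.

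For a configuration $\sigma$, the four measurement amplitudes of a cell form a unit vector $\mathbf m_\beta(\sigma)$. Changing one site of the window changes this vector by at most $C/(\varepsilon\ell^2)$. For a node $\nu$ of the decision tree, let $\Phi_\nu$ be the product of the operators applied so far, and let $\beta(\nu)$ be the next cell. Telescoping gives

$$1-\sum_{\text{leaves}}\Phi_\nu(\sigma)\Phi_\nu(\sigma')=\tfrac12\sum_{\text{other nodes}}\Phi_\nu(\sigma)\Phi_\nu(\sigma')\,\big|\mathbf m_{\beta(\nu)}(\sigma)-\mathbf m_{\beta(\nu)}(\sigma')\big|^2.$$

The left side is the relative change of the matrix element $(\sigma,\sigma')$ caused by the measurement. The sum of $|X|^2\|W_X\|$ over sets meeting a window is at most $C\ell^2$. Apply the row-sum bound to each vector $\Phi_\nu\psi$, and note that $\sum_{\text{other nodes}}\|\Phi_\nu\psi\|^2$ is the mean number of measured cells. The mean energy therefore rises by at most

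$$C(1+\bar n)/(\varepsilon^2\ell^2).\tag{18}$$

### C. Erasing the wall

If $\Gamma$ is empty, do nothing. Otherwise we use a standard fact [12]. For a finite planar set of cells connected by touching, the cells that touch it within any one side-connected component of its complement form a connected set. This applies directly to a small $\Gamma$. For a large $\Gamma$, first cut the torus along the chosen row and column. Hence each component $O$ of the complement of $\Gamma$ has one solid $\alpha_O$ along its whole boundary.

Let $\Gamma^+$ be the union of the windows of cells in $\Gamma$. Choose an integer $w$ uniformly in $[\ell/4,\ell/2]$, and perform three steps:

1. Trace out all sites within distance $w$ of $\Gamma^+$.
2. Translate what remains of each $O$ by at most one lattice spacing, so that $\alpha_O$ becomes solid 1.
3. Fill all uncovered sites with solid 1.

The retained pieces are more than $\ell$ apart, so this defines a state. At most $Cn\ell^2$ sites are replaced, and the term $-\delta Q$ rises by at most $C|\delta|n\ell^2$.

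We compare the positive local terms of Eq. (14) before and after. Terms inside a retained piece keep their expectation values. The other old terms are positive and include $|t|F/2$ near every dirty window. Windows overlap boundedly, so by Eq. (17) removing these terms gains at least $c|t|\sqrt\varepsilon\,\ell n$.

The remaining new terms meet the filled region. Those of radius at least $\ell/10$ cost at most $Cn$ in total, by exponential decay. A smaller term vanishes unless it contains a retained site that disagrees with solid 1.

Before translation, such a site lies in the window of a clean boundary cell of its component $O$ and disagrees with $\alpha_O$. There are at most $Cn\varepsilon\ell^2$ such sites. One at distance $w'>w$ from $\Gamma^+$ costs at most $Ce^{-c(w'-w)}$, whose average over $w$ is at most $C/\ell$. The smaller terms thus cost at most $Cn\varepsilon\ell$.

The final energy cannot be below the ground-state energy. Including Eq. (18), we find

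$$0\le\frac{C(1+\bar n)}{\varepsilon^2\ell^2}+\bar n\Big(C\varepsilon\ell+C+C|\delta|\ell^2-c|t|\sqrt\varepsilon\,\ell\Big).\tag{19}$$

Fix $c_0$ small, and then take $|t|$ small and $|\delta|\le ct^6$. The bracket is below $-ct^{-2}$, while $1/(\varepsilon^2\ell^2)\le Ct^4$. Hence $\bar n\le Ct^6$ for every starting cell.

### D. Long-range order

Now measure all cells, and let $\Gamma_k$ be the dirty clusters. The measurements commute, so summing over starting cells gives

$$\Big\langle\sum_k|\Gamma_k|^2\Big\rangle\le Ct^6L'^2.$$

All but $C\sum_k|\Gamma_k|^2$ cells are clean and share one solid. This is trivial if some cluster has at least $L'/10$ cells. Otherwise, enclose each cluster in a square of side $|\Gamma_k|+2$. Any two cells outside these squares are joined by a clean path that follows the outer boundary of each cluster in its way.

In $\psi$, the mean fraction of sites differing from the best-fitting global solid is therefore at most $C(\varepsilon+t^6)\le Ct^2$. The sum in Eq. (4), including its prefactor, has modulus 1/3 in each solid. Undoing $U$ changes it by at most $C|t|$ in norm. This proves (iii).

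## V. Conclusions

For small hopping of either sign, the single-defect criterion of Ref. [3] gives the exact upper boundary of the 1/3 solid. The density is continuous there, and the doped ground states just above the boundary remain crystalline. Particle-hole symmetry gives the same results for the 2/3 solid at $6V-\mu_c$. For $t<0$, they describe the lower edge of the one-third magnetization plateau of the easy-axis antiferromagnet.

We have not estimated the admissible range of $|t|/V$ or the constants in Eq. (3). We have also not proved off-diagonal long-range order, so the superfluidity of the doped crystal still rests on numerical evidence [1,2].

## Appendix A: Unitary transformation

We use a quadratically convergent iteration of the kind developed in Ref. [13], modified to separate the one-defect states as well as three solids.

**Norms.** Work first on the infinite lattice. An *interaction* is a covariant family $A=(A_X)$, where $X$ is a finite edge-connected set of triangles containing a hexagon. Each $A_X$ acts on the vertices of $X$, conserves particle number, and changes only sites whose six triangles all belong to $X$. Put $\|A\|_\kappa=\sum_{X\ni\tau}e^{\kappa|X|}\|A_X\|$.

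Terms commute unless their sets share a triangle. Assigning a commutator to the union of the sets, and using $|X|e^{-\eta|X|}\le1/\eta$, gives

$$\|\mathrm{ad}_S^{\,n}A\|_{\kappa-\eta}\le n!\,(C\|S\|_\kappa/\eta)^n\|A\|_\kappa.\tag{A1}$$

**Energy denominators.** Extend a configuration $\sigma$ that is simple on $X$ by its solid. A term on $X$ maps it to configurations $\sigma'$ with the same $Q\in\{0,1\}$. By Eq. (5), $D(\sigma')$ is an integer. We claim that $\sigma'$ is simple if $D(\sigma')=0$.

For $Q=0$ there are no pairs, and the claim is immediate. For $Q=1$ there are three pairs, each with two empty common neighbors. The ring around an empty site has no adjacent empty sites, so it contains an even number of pairs. The three segments joining the common neighbors therefore close into a triangle, whose center belongs to all three pairs. Removing that boson leaves a solid.

Thus either $\sigma'$ is simple with the same solid, or $D(\sigma')\ge1$ and $X$ contains a uniform triangle. In the second case, the number of triangles with $k_\tau\ne1$ is at most

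$$\sum_\tau(k_\tau-1)^2=4D+6Q\le10D(\sigma').\tag{A2}$$

**One step.** Call a symmetric interaction *normal* if its terms annihilate solids and do not connect simple with non-simple configurations. Consider $D+W+R$, with $W$ normal, $\|W\|_\kappa$ small, and $R$ symmetric.

A superscript $+$ selects matrix elements from simple to non-simple configurations. We seek $S=S^+-(S^+)^{\mathsf T}$, with

$$\langle\sigma'|S^+_X|\sigma\rangle=\langle\sigma'|G_X|\sigma\rangle/D(\sigma'),$$

such that $J=R+[S,D+W]$ has $J^+=0$. This condition reads

$$G=R^++[S^+,W]^+.\tag{A3}$$

For $j=0,1$, let $|G|_{j,\kappa}$ be the sum of $e^{\kappa|X|}\|G_X\sigma\|_{\ell^1}$ over translation classes of $(X,\sigma)$, where $\sigma$ is simple on $X$ with $j$ defects. Then $|R^+|_{j,\kappa}\le C\|R\|_\kappa$. The commutator has three kinds of contributions.

* In $W_YS^+_X\sigma$, suppose there is no defect or it lies in $X$. The set $Y$ must contain a triangle with $k_\tau(\sigma')\ne1$. By Eq. (A2), the denominator compensates the sum over $Y$. The bound is $C\|W\|_\kappa|G|_j$, with no loss of exponential weight.
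* In $S_X^+W_Y\sigma$, the set $Y$ must contain a defect. If that defect lies in $X$ after $W_Y$ acts, the bound is $C\|W\|_\kappa|G|_1$, again with no loss.
* In all other cases, $S_X^+$ acts on a solid and $Y$ contains the defect. Summing over relative positions costs at most $C|X||Y|$. At weight $\kappa-\eta$, the bound is $C\eta^{-2}\|W\|_\kappa|G|_{0,\kappa}$.

So Eq. (A3) is a contraction in the norm $|G|_{1,\kappa-\eta}+\eta^{-2}|G|_{0,\kappa}$, uniformly in $\eta$. Its solution obeys

$$\|G\|_{\kappa-2\eta}+\|S\|_{\kappa-2\eta}\le C\eta^{-3}\|R\|_\kappa.$$

Each $J_X$ multiplies solid $\alpha$ by a number $j_{X\alpha}$. Subtract $\sum_\alpha j_{X\alpha}\bar n_{X\alpha}$, where $\bar n_{X\alpha}$ is the mean occupation of sublattice $\alpha$ in $X$. What remains is normal and is added to $W$. By translation covariance, the subtracted terms sum to a multiple of $N$, which commutes with all later steps.

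After conjugation by $e^S$, the remainder is

$$R'=\sum_{n\ge1}\mathrm{ad}_S^{\,n}\Big(\frac R{n!}+\frac{[S,D+W]}{(n+1)!}\Big).$$

If $\eta^{-4}\|R\|_\kappa$ is small, Eq. (A1) gives

$$\|J\|_{\kappa-3\eta}\le C\eta^{-4}\|R\|_\kappa,\qquad\|R'\|_{\kappa-4\eta}\le C\eta^{-8}\|R\|_\kappa^2.$$

**Iteration.** Start with $W=0$, $R=tK$ and $\kappa=2$, and use $\eta_m=2^{-m-3}$ at step $m\ge0$. Then $\kappa$ stays above 1, and the remainders tend to zero doubly exponentially for small $|t|$. The first step contributes $tK^\circ$ to $W$, and the later steps contribute $O(t^2)$. Convergence is uniform in a complex disc of $t$, which proves analyticity. For real $t$, each $S$ is real and antisymmetric.

On the torus, keep only generator terms with $|X|<cL$, and let $U$ be the product of their exponentials $e^S$. Commutators whose union has fewer than $cL$ triangles agree with the planar ones. By Eq. (A1), the others have total norm $O(L^2e^{-cL})$, summed over all steps. This gives Eq. (11). Finally, $\|Un_xU^\dagger-n_x\|\le C\sum_m\|S_m\|_1\le C|t|$.

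## Appendix B: Third-order coefficients

Terms of order $t^n$ in Appendix A involve at most $10n$ triangles. The coefficients of $\mu_\pm$ therefore equal those of degenerate perturbation theory on a large torus.

Let the honeycomb have $M$ sites. Let $\psi(x)=\pm1$ be the uniform ($s=1$) or staggered ($s=-1$) one-defect state. Each is alone in its symmetry class for the given solid. Let $\phi$ be $-D^{-1}K\psi$, restricted to $D>0$. The corrections are

$$E_1=-3st,\qquad E_2=-\frac{t^2}M\langle\phi|D|\phi\rangle,\qquad E_3=-\frac{t^3}M\langle\phi|(-K-3s)|\phi\rangle.$$

A configuration in $\phi$ has one vacancy, a boson $y$ on the ring around it, and another honeycomb boson $x$. A single hop cannot move the vacancy within these states, so we count for one of its $M/2$ positions.

If $x$ is also on the ring, then $\phi=[\psi(x)+\psi(y)]/D$. There are 6 adjacent placements with $D=2$, 6 second-neighbor placements with $D=1$, and 3 opposite placements with $D=1$. If $x$ is off the ring, then $\phi=\psi(x)/D$, with $D=3$ when $x$ neighbors $y$ and $D=2$ otherwise.

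Per vacancy, $\langle\phi|D|\phi\rangle$ receives $3M-19$ from $x$ off the ring. From $x$ on the ring it receives 48 for $s=1$ and 24 for $s=-1$. The contributions to $\langle\phi|(-K-3s)|\phi\rangle$ are:

| Process | $s=1$ | $s=-1$ |
|---|---|---|
| Both on the ring, hop along it | $2(12\cdot2+12\cdot4)=144$ | $0$ |
| Both on the ring, term $-3s$ | $-126$ | $72$ |
| $x$ enters or leaves the ring | $48$ | $-24$ |
| $x$ off the ring, $y$ hops | $3M-20$ | $3M-20$ |
| $x$ hops off the ring, with term $-3s$ | $-17/2$ | $17/2$ |
| Total | $3M+75/2$ | $3M+73/2$ |

The fourth row is $3(M-12)+6\cdot\frac83$. The fifth, in which $x$ stays off the ring, is $-6s\,[\,2(\frac12-\frac13)^2+\frac54+\frac19\,]$.

The terms $3M$ reproduce the energy $-3t^2-3t^3$ per boson of the undoped solid and cancel in the difference. Dividing the remaining terms by 2 gives Eqs. (15) and (16).
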